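\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\leT}{\le_{\mathrm T}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ow}{\mathsf w}
\newcommand{\oo}{\mathsf o}

\begin{document}

\title[Thresholds for minimal pairs and cone avoidance]{The jump-traceability thresholds for minimal pairs and cone avoidance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{computability, traceability, highness, minimal pairs, golden run}
\subjclass[2020]{Primary: 03D25; Secondary: 03D28, 03D32}

\begin{abstract}
Call a set $A$ \emph{$h$-hard} if every function partial computable in the halting problem has an $A$-c.e.\ trace bounded by $h$. We show that $\log_2 n$ is the threshold for minimal pairs: there is a minimal pair of $h$-hard computably enumerable (c.e.)\ sets when $h(n)\ge(1+\varepsilon)\log_2 n$, and there is none when $h(n)\le(1-\varepsilon)\log_2 n$. The previous bounds were $2^n$ and roughly $\log\log n$. For $k$ sets with infimum $\mathbf 0$, the threshold is $\log_k n$.

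We also locate the threshold for avoiding upper cones. If $h(n)=o(\log n)$, then a single noncomputable c.e.\ set is computable from all $h$-hard c.e.\ sets. If $h(n)\ge\varepsilon\log n$, then no noncomputable set is. This gives a negative answer to a problem raised by Downey and Greenberg.
\end{abstract}

\maketitle

\section{Background and motivation}

A trace for a partial function supplies a short list of candidates for each of its values. Traces were first used to express that an oracle is weak: whatever it computes can be guessed effectively with few errors. The strongest standard notion of this kind is strong jump-traceability, due to Figueira, Nies, and Stephan \cite{FNS}. Greenberg, Hirschfeldt, and Nies \cite{GHN} characterized it for c.e.\ sets by computability from random oracles. See \cite{GT} for a survey.

Traces can also express that an oracle is strong. For this we ask that the oracle enumerate a small trace for every function that is partial computable in $\emptyset'$. Such an oracle is superhigh \cite{Simpson}, and the smaller its traces, the more it resembles $\emptyset'$. Incomplete c.e.\ sets with arbitrarily small traces exist. They are obtained by applying the pseudo-jump inversion theorem of Jockusch and Shore \cite{JS} to the construction of a noncomputable strongly jump-traceable set; see \cite{Ng,DG}.

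There are two classical ways to test whether a class of c.e.\ sets lies close to $\emptyset'$. One can ask whether it contains a minimal pair, and one can ask whether, for every noncomputable set, it has a member that does not compute that set. Coles, Downey, Jockusch, and LaForte \cite{CDJL} studied both questions for pseudo-jump inversion. For traces, the answers depend on the bound. There is a minimal pair of superhigh c.e.\ sets \cite{Ng}, with a bound of order $2^n$. On the other hand, Downey and Greenberg \cite{DG} built a noncomputable c.e.\ set that is computable from every c.e.\ set whose traces obey a certain bound $g$ of order roughly $\log\log n$.

In the introduction to the preprint version of \cite{DG}, they raised the problem of increasing $g$ to a function $h$ with $\sum_n 2^{-h(n)}<\infty$, and suggested that this should be possible. Their motive was an application to LR-hard sets. We are not aware of any later improvement of either bound.

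In this paper we close the gap from both sides. The theorem of Downey and Greenberg holds for every bound that is $o(\log n)$. It fails for every bound that is at least $\varepsilon\log n$, and so for all the bounds they had hoped to reach. Minimal pairs appear later than cone avoidance, at $\log_2 n$. Between the two there is an infinite hierarchy, in which the base of the logarithm determines how many sets are needed to obtain the infimum $\mathbf 0$.

\section{Overview}

\subsection{Traces and hardness}

An \emph{order function} is a computable, nondecreasing, unbounded function $h\colon\omega\to\omega\setminus\{0\}$. A sequence $\langle T(n)\rangle$ of sets \emph{traces} a partial function $\psi$ if $\psi(n)\in T(n)$ whenever $\psi(n)$ is defined. It is \emph{bounded by $h$} if $|T(n)|\le h(n)$ for all $n$.

\begin{definition}
Let $h$ be an order function. A set $A$ is \emph{$h$-hard} if every $\emptyset'$-partial computable function is traced by a uniformly $A$-c.e.\ sequence bounded by $h$.
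\end{definition}

For c.e.\ $A$, this says that $\emptyset'$ is $h$-jump-traceable relative to $A$. An $h$-hard set is noncomputable, because $\emptyset'$ can diagonalize against all c.e.\ traces bounded by $h$.

\subsection{The thresholds}

Our first result concerns a fixed number of sets. The case $k=2$ is that of minimal pairs.

\begin{theorem}\label{thm:tuples}
Let $k\ge2$, and let $h$ be an order function.
\begin{enumerate}
\item If $\limsup_n h(n)/\log_k n<1$, then any $k$ many $h$-hard c.e.\ sets compute a common noncomputable c.e.\ set.
\item If $\liminf_n h(n)/\log_k n>1$, then there are $h$-hard c.e.\ sets $A_0,\dots,A_{k-1}$ such that every set computable from all of them is computable.
\end{enumerate}
\end{theorem}

The second concerns all $h$-hard c.e.\ sets at once.

\begin{theorem}\label{thm:cones}
Let $h$ be an order function.
\begin{enumerate}
\item If $\lim_n h(n)/\log_2 n=0$, then some noncomputable c.e.\ set is computable from every $h$-hard c.e.\ set.
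\item If $\liminf_n h(n)/\log_2 n>0$, then for every noncomputable set $C$ there is an $h$-hard c.e.\ set that does not compute $C$.
\end{enumerate}
\end{theorem}

The first parts of both theorems are proved in Section~\ref{sec:below}, and Theorem~\ref{thm:tuples}(2) in Section~\ref{sec:above}. Theorem~\ref{thm:cones}(2) follows by applying Theorem~\ref{thm:tuples}(2) with $k$ large. It answers the problem from \cite{DG}.

\begin{corollary}
If $h$ is an order function and $\sum_n2^{-h(n)}<\infty$, then only the computable sets are computable from all $h$-hard c.e.\ sets.
\end{corollary}

\begin{proof}
As $h$ is nondecreasing, $n2^{-h(n)}\to0$. So $h(n)\ge\log_2n$ for almost all $n$, and Theorem~\ref{thm:cones}(2) applies.
\end{proof}

Theorem~\ref{thm:tuples} also separates the two tests discussed in the introduction.

\begin{corollary}
Let $k\ge2$ and $h(n)=\lceil\log_{k+1/2}(n+2)\rceil$. Any $k$ many $h$-hard c.e.\ sets have a common noncomputable lower bound, but some $k+1$ of them do not. In particular, the $h$-hard c.e.\ sets can avoid any nontrivial upper cone, but contain no minimal pair. \qed
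\end{corollary}

\subsection{Golden runs and the counting of calls}

The proof of Theorem~\ref{thm:tuples}(2) organizes its counting of calls much as in \cite[Section 4]{GHN}. There, Nies' golden run method \cite{Nies} is used with no prior bound on the depth of the calls. A procedure that cannot finish its task passes control to a new one, and the desired object comes from a run that is never cancelled and never passes control on for good. Two counting arguments, one for a single run and one by recursion on the level, show that the set built along the way has a simple jump.

Here we build sets of high complexity. A run tries to compute a common lower bound of $A_0,\dots,A_{k-1}$, and calls a replacement when its restraints become too expensive. A local count shows that there is a golden run. A global count, by recursion on the level, bounds the traces.

In \cite{GHN} any computable bound on the number of calls is good enough. Here we need the best possible base of an exponential, so we count with a potential function. An input whose trace has room for $r$ more elements is given weight $\mu^{-r}$, a device familiar from Erd\H{o}s and Selfridge \cite{ES}. In both of our constructions, each obstruction gains weight $\mu-1$ for one set and loses weight $1$ for each of the other $k-1$ sets. This is why the critical base is $\mu=k$.

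\subsection{Notation}

We follow \cite{Soare}. Computations at stage $s$ have use at most $s$. Given $h$, a \emph{trace operator} $T$ is an oracle machine that enumerates sets $T^X(n)$, with $|T^X(n)|\le h(n)$ for all $X$ and $n$. The part $T^X_r(n)$ enumerated in $r$ steps depends only on $X\uhr r$. There is an effective list of trace operators that yields, for each $X$, all the $X$-c.e.\ traces bounded by $h$.

\section{Below the threshold there are common lower bounds}\label{sec:below}

\subsection{Discussion}

Suppose that we approximate a $\emptyset'$-partial computable function $\psi$, and that $A$ traces it. We call the inputs of $\psi$ \emph{boxes}. If we set $\psi(z)=x$, then $x$ has to appear in the trace of $z$. If we then withdraw this value, either $A$ changes, or $x$ keeps one of the $h(z)$ places in the trace. This is the box promotion method of Cholak, Downey, and Greenberg \cite{CDG}. Downey and Greenberg \cite{DG} used it to obtain permissions from several sets, by moving a follower to smaller boxes each time one of the sets changes. We do the same, arranging the requests for permission as gates. The new ingredients are the rule for allocating boxes and its analysis.

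A follower that is stuck at a gate promotes some boxes for the set that refuses permission. It also ties up boxes for the other $k-1$ sets, since they must be able to see that it has not been enumerated. We always allocate the most promoted boxes available, so promoted boxes cannot pile up. If $\mu>k$, then each stuck follower adds to their total weight. Hence few followers are stuck.

\subsection{The main proposition}

Fix an order function $h$ and a rational $\theta>1$. Choose an integer $\Lambda$ with
\[
(\theta-1)\Lambda\ \ge\ \sum_j\theta^{-j}\bigl(j^2(\theta j+2)+j\bigr),
\]
and let
\[
S(j,k)=\bigl\lceil(\Lambda\theta^{j+1}+2)(j+1)(\theta k)^j\bigr\rceil .
\]

\begin{proposition}\label{prop:lower}
Suppose that we are effectively given numbers $k_j\le j$, c.e.\ sets $X_e$, trace operators $T_e$, and pairwise disjoint finite sets $Q_{j,e}$ for $e<k_j$. Suppose that $|Q_{j,e}|=S(j,k_j)$ and that $h(z)\le j$ for $z\in Q_{j,e}$.

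Then we can uniformly build a noncomputable c.e.\ set $C$, and a $\emptyset'$-partial computable function $\psi$ whose domain is contained in $\bigcup Q_{j,e}$, with the following property. If $e<k_j$ for almost all $j$, and $T_e^{X_e}$ traces $\psi$, then $C\leT X_e$.
\end{proposition}

We meet the requirements $P_i\colon\ \omega\setminus C\ne W_i$. The sets $Q_{j,e}$ are called \emph{pools}.

\subsubsection*{Gates}
A \emph{gate} is a pair $(j,e)$ with $e<k_j$, and its \emph{level} is $j$. The gates are ordered by decreasing $j$, and for fixed $j$ by increasing $e$.

A follower of $P_i$ is \emph{fresh} when appointed, and has level $i$. Its first \emph{move} takes it to the first gate of level at most $i$, and each later move takes it to the next gate. At a gate, it has the level of that gate. If there is no gate to move to, it enters $C$.

A fresh follower of $P_i$ \emph{reserves} the pools $Q_{i,e'}$ for $e'<k_i$. A follower at gate $(j,e)$ \emph{reserves} the pools
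\[
Q_{j,e'}\quad(e<e'<k_j)\qquad\text{and}\qquad Q_{j-1,e'}\quad(e'<\min\{e,k_{j-1}\}).
\]
These are at most $k_j-1$ pools. A follower \emph{uses} $Q_{j,e}$ if it reserves this pool or is at gate $(j,e)$.

\subsubsection*{Batches}
Each follower has a \emph{batch} of boxes in each pool that it uses. Fix a pool $Q_{j,e}$, and let $\mu=\theta k_j$. Let $m_j=1$, and $m_i=\lceil\mu m_{i+1}\rceil$ for $i<j$. Note that $m_0\le(j+1)\mu^j$.

To determine the batches, begin with every box of the pool \emph{free} and of \emph{rank} $0$. Go through the current followers that use the pool, in increasing order. For each of them, take the largest $i\le j$ such that at least $m_i$ free boxes have rank $i$, and let its batch consist of the $m_i$ least such boxes. If the follower reserves the pool, these boxes cease to be free. If it is at gate $(j,e)$, they remain free and their rank goes up by $1$.

The batch of $x$ depends only on the positions of the smaller followers. We will cancel $x$ whenever a smaller follower moves or is cancelled, so its batch in a given pool never changes.

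Suppose that $x$ is at gate $(j,e)$, where it arrived at stage $r$. It is \emph{held} at a stage $s>r$ if $x\in T_{e,r}^{X_{e,s}}(z)$ for every $z$ in its batch in $Q_{j,e}$.

\subsection{The construction}

A follower of $P_i$ is \emph{movable} at stage $s$ if it is fresh and belongs to $W_{i,s}$, or if it is at a gate and is not held. A requirement that has not been declared satisfied \emph{requires attention} if it has a movable follower, or has no fresh follower.

At stage $s$, take the least $i$ such that $P_i$ requires attention, and cancel the followers of all $P_{i'}$ with $i'>i$. If $P_i$ has a movable follower, move the least one and cancel all larger followers. If that follower enters $C$, declare $P_i$ satisfied and cancel its other followers. If $P_i$ has no movable follower, appoint $s$ as a follower of $P_i$.

Each requirement has at most one fresh follower at any time, and followers of stronger requirements are smaller.

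\subsection{Verification}

\begin{claim}\label{clm:few}
At the end of each stage $s$, all batches are defined. Let $F$ be the set of followers present at that time, except for the one appointed or moved at stage $s$. Then
\[
\sum\bigl\{\theta^{-\operatorname{level}(x)}: x\in F\text{ is at a gate}\bigr\}\le\Lambda .
\]
\end{claim}

\begin{proof}
We use induction on $s$. The members of $F$ have not moved at stage $s$, so their batches are defined. Each of them is fresh or is held at stage $s$. Carry out the allocation of batches for the members of $F$.

Consider a pool $Q_{j,e}$, and let $\mu=\theta k_j$. The rank of a box $z$ counts followers at gate $(j,e)$ that have $z$ in their batch. All of these lie in $T_e^{X_{e,s}}(z)$, so no rank exceeds $j$. At any point of the allocation, let $f_i$ be the number of free boxes of rank $i$, and let
\[
p=\sum_{i=1}^j f_i/m_i .
\]
Initially $p=0$. A follower that reserves the pool lowers $p$ by at most $1$. A follower at the gate has a batch of some rank $i<j$, and raises $p$ by at least $m_i/m_{i+1}-1\ge\mu-1$.

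Boxes enter a rank $i\ge1$ only when $f_i<m_i$. Hence $f_i<m_i+m_{i-1}\le(\mu+2)m_i$ throughout. So the final value $p_{j,e}$ of $p$ is at most $j(\theta j+2)$, and
\[
\sum_{j,e}\theta^{-j}p_{j,e}\le\sum_j\theta^{-j}j^2(\theta j+2).
\]
A follower at a gate of level $j$ reserves at most $k_j-1$ pools, each of level $j$ or $j-1$. Its net contribution to the sum on the left is therefore at least
\[
\theta^{-j}\bigl((\theta k_j-1)-\theta(k_j-1)\bigr)=\theta^{-j}(\theta-1).
\]
The fresh followers together take away at most $\sum_j\theta^{-j}j$. The required inequality follows from the choice of $\Lambda$.

Consequently at most $\Lambda\theta^{j+1}+1$ members of $F$ use $Q_{j,e}$. Each removes at most $m_0$ boxes from the free boxes of rank $0$. By the definition of $S(j,k_j)$, at least $m_0$ such boxes remain. So the batches of the remaining follower are defined as well.
\end{proof}

\begin{claim}
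Each $P_i$ acts finitely often and is met.
\end{claim}

\begin{proof}
Suppose that the stronger requirements have stopped acting. List the followers of $P_i$ in increasing order, and record how many moves each has made. The entries of this sequence are bounded. By Claim~\ref{clm:few}, so is its length. Each action of $P_i$ either satisfies it, extends the sequence, or increases an entry and deletes the later ones. So $P_i$ acts finitely often.

If it is declared satisfied, then $C\cap W_i\neq\emptyset$. Otherwise it ends with a fresh follower that enters neither $W_i$ nor $C$.
\end{proof}

Call a follower \emph{permanent} if it is never cancelled and never enters $C$. With oracle $\emptyset'$ we can list the permanent followers and their final positions. Let $\psi(z)=x$ if $x$ is permanent and $z$ is in the batch of $x$ in a pool that $x$ reserves in its final position. Reserved batches are disjoint, so $\psi$ is a function. The next claim completes the proof of Proposition~\ref{prop:lower}.

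\begin{claim}
If $e<k_j$ for all $j\ge j_0$, and $T_e^{X_e}$ traces $\psi$, then $C\leT X_e$.
\end{claim}

\begin{proof}
Say that $x$ is \emph{secured} at stage $s$ if, at the end of that stage, it uses some pool $Q_{j,e}$, and there is $t\le s$ such that:
\begin{itemize}
\item $X_{e,s}\uhr t=X_e\uhr t$;
\item $x\in T_{e,t}^{X_e}(z)$ for all $z$ in the batch of $x$ in $Q_{j,e}$; and
\item if $x$ is at gate $(j,e)$, then $t$ is the stage at which it arrived there.
\end{itemize}
This relation is decidable in $X_e$. A secured follower never enters $C$. Indeed, it would first have to leave gate $(j,e)$. It arrives there at a stage $r\ge t$, and so is held at every stage after $s$ at which it is there.

By Claim~\ref{clm:few}, only finitely many permanent followers have final level at most $j_0$. Let $x$ be a permanent follower with final level $j>j_0$. If its final position is gate $(j,e)$, then it is held at almost all stages, and so is eventually secured. Otherwise it finally reserves $Q_{j,e}$ or $Q_{j-1,e}$. Then $\psi(z)=x$ for all $z$ in its batch in that pool, and again $x$ is eventually secured.

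Thus for almost all $x$ there is a stage $s\ge x$ at whose end $x$ is not a follower or is secured. The oracle $X_e$ can find such a stage, and then $C(x)=C_s(x)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:tuples}(1) and~\ref{thm:cones}(1)}

Let $N(j)$ be the number of $z$ with $h(z)\le j$. If $h(n)\le\log_\lambda n$ for almost all $n$, then $N(j)\ge\lambda^j$ for almost all $j$. We can effectively choose pairwise disjoint sets $I_{d,j}\subseteq\{z:h(z)\le j\}$ with
\[
|I_{d,j}|=\bigl\lfloor 2^{-d-2}(j+1)^{-2}N(j)\bigr\rfloor ,
\]
because the sum of these sizes over all $d$ and all $j\le j'$ is at most $N(j')$. For fixed $k$, the number $S(j,k)$ is $O(j(\theta^2k)^j)$.

For Theorem~\ref{thm:tuples}(1), choose $\lambda>k$ with $h(n)\le\log_\lambda n$ for almost all $n$, and choose $\theta$ with $\theta^2k<\lambda$. For each $d$, apply Proposition~\ref{prop:lower} to the $d$th $k$-tuple of pairs consisting of a c.e.\ set and a trace operator. Let $k_j=k$ if $k\le j$ and $kS(j,k)\le|I_{d,j}|$, and let $k_j=0$ otherwise. Take the pools of level $j$ inside $I_{d,j}$. Then $k_j=k$ for almost all $j$.

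We obtain sets $C_d$ and functions $\psi_d$ with disjoint domains. The union $\psi$ of these functions is $\emptyset'$-partial computable. Given $k$ many $h$-hard c.e.\ sets, some $d$ lists them together with their traces for $\psi$. Each of them then computes $C_d$.

For Theorem~\ref{thm:cones}(1), let $\theta=2$, and let $(X_e,T_e)$ list all pairs consisting of a c.e.\ set and a trace operator. Let $k_j$ be the largest $k\le j$ with $kS(j,k)\le|I_{0,j}|$, and take the pools of level $j$ inside $I_{0,j}$. For every $\lambda>1$ we have $N(j)\ge\lambda^j$ for almost all $j$, so $k_j\to\infty$. Every $h$-hard c.e.\ set traces the resulting function $\psi$, and hence computes $C$. \qed

\section{Above the threshold there are minimal tuples}\label{sec:above}

We prove Theorem~\ref{thm:tuples}(2). Fix rationals $1<\lambda<\mu<k$ such that $h(n)\ge\log_\lambda n$ for almost all $n$. We build c.e.\ sets $A_c$ for $c<k$, and call the indices $c$ \emph{sides}. Let $(\Phi_{e,c})_{c<k}$, for $e\in\omega$, list the $k$-tuples of Turing functionals. The requirements are
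\[
N_e:\quad\text{if }\Phi_{e,c}^{A_c}=X\text{ for all }c<k,\text{ then $X$ is computable.}
\]

\subsection{Discussion}

To trace a value computed by $\emptyset'$, we appoint a marker, and keep the value in the $A_c$-trace as long as the marker is outside $A_c$. If the value turns out to be wrong, we would like to enumerate the marker. The strategy for $N_e$ is that of Lachlan \cite{Lachlan} and Yates \cite{Yates}: it preserves a computation on one side until it can move to a computation on another. As in the construction of a high minimal pair \cite[Chapter XIV]{Soare}, it uses only believable computations. Its restraint may keep wrong values in the traces forever.

A run of the strategy therefore moves only to a side on which the markers at risk have small weight. If it sees too much weight on all the other $k-1$ sides, it calls a new run. That weight belongs to inputs whose values now appear to be correct, and these inputs can cause no further errors while the new run lasts. Since $\mu<k$, the weight removed in this way exceeds the weight added by the abandoned restraint. So the calls come to an end.

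There is one further difficulty. When a run moves to a new side, it takes over the errors that weaker runs have left there. Weight could then be passed back and forth between the sides, growing each time. We prevent this by measuring the weight on each side relative to the weight already present \emph{on that side}. The bounds for different sides then become independent.

\subsection{Boxes, markers, and zones}

Let $\langle\psi_i\rangle$ list the $\emptyset'$-partial computable functions. In this section a \emph{box} is a pair $z=(i,n)$ with $i\le h(n)$, and we write $h(z)=h(n)$. The number of boxes with $h(z)=r$ is $O((r+1)\lambda^r)$. So $\sum_z\mu^{-h(z)}$ converges effectively.

We will choose a computable sequence $K_0<K_1<\cdots$. \emph{Zone $i$} is the finite set of boxes with $K_i\le h(z)<K_{i+1}$. The finitely many boxes with $h(z)<K_0$ are ignored. Let $B_e$ be one more than the number of boxes in the zones below $e$. Put
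\[
L=1+\Bigl\lceil\frac{2k-1}{k-\mu}\Bigr\rceil,\qquad
G(i,i)=L\mu,\qquad
G(e,i)=\bigl(\mu\,G(e+1,i)^3\bigr)^{LB_e}\quad(e<i).
\]
The number $G(0,i)$ depends only on $K_0,\dots,K_{i-1}$. So we can choose the $K_i$ recursively, in such a way that every zone is nonempty and
\begin{equation}\label{eq:zones}
G(0,i)\sum_{h(z)\ge K_i}\mu^{-h(z)}<1 .
\end{equation}

Markers are numbers, and each is \emph{valid} until it becomes \emph{void}. At stage $s$, consider each box $z=(i,n)<s$ for which $\psi_i(n)[s]$ converges and $z$ has no valid marker. We appoint a new number greater than $s$ as a valid marker for $z$, with value $\psi_i(n)[s]$. It becomes void when $\emptyset'$ changes below the use of this computation.

Thus each box has at most one valid marker at a time. If $\psi_i(n)$ converges, then some marker for $(i,n)$ with the correct value remains valid forever. Only void markers will be enumerated into the sets $A_c$.

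For a set $M$ of markers, let $M_z$ be the set of markers for $z$ in $M$, and define
\[
\wt(z,M)=\mu^{|M_z|-h(z)},\qquad \wt_i(M)=\sum_{z\text{ in zone }i}\wt(z,M).
\]

\subsection{The procedures and the construction}

A run has three outcomes, $\infty<\ow<\oo$, which stand for acting, waiting, and being overloaded. Under $\infty$ and $\ow$ it calls a run for the next requirement. Under $\oo$ it calls a new run for the same requirement.

Accordingly, we name runs by \emph{nodes} $\alpha\in\{\infty,\ow,\oo\}^{<\omega}$. The node $\alpha$ works for $N_{e(\alpha)}$, where $e(\alpha)$ is the number of its entries that differ from $\oo$. A node is a \emph{first node} if it does not end in $\oo$. The \emph{chain} of a first node $\alpha$ consists of $\alpha,\alpha\oo,\alpha\oo\oo,\dots$. We say that $\gamma$ is \emph{stronger} than $\alpha$ if $\gamma\infty$ lies to the left of $\alpha$. That is, either $\gamma$ lies to the left of $\alpha$, or $\gamma\ow\subseteq\alpha$, or $\gamma\oo\subseteq\alpha$.

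A node is \emph{running} from the time it is started until it is cancelled. A running node $\alpha$ has a \emph{base} $b(\alpha)$, a side $c(\alpha)$, a restraint $u(\alpha)\ge b(\alpha)$, a string $\sigma(\alpha)$, and possibly a \emph{witness} $p(\alpha)$. It \emph{guards} a marker $m$ on side $c$ if
\[
c=c(\alpha),\qquad b(\alpha)\le m<u(\alpha),\qquad m\notin A_c .
\]
At any moment of the construction, and for any node $\alpha$, we consider three sets of void markers:
\begin{itemize}
\item $D_c(\alpha)$, those guarded on side $c$ by a node stronger than $\alpha$;
\item $E_c(\alpha)$, those guarded on side $c$ by $\alpha$;
\item $J_c(\alpha)$, those guarded on side $c$ by $\alpha$ or by an extension of $\alpha$.
\end{itemize}
It follows from the definitions that
\begin{equation}\label{eq:D}
\begin{aligned}
D_c(\alpha\infty)&=D_c(\alpha),\\
D_c(\alpha\ow)&=D_c(\alpha)\cup E_c(\alpha)\cup J_c(\alpha\infty),\\
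D_c(\alpha\oo)&=D_c(\alpha\ow)\cup J_c(\alpha\ow).
\end{aligned}
\end{equation}

Let $\alpha$ be a running node in the chain of the first node $\alpha_0$, and let $e=e(\alpha)$. Its \emph{allowance} on side $c$ is
\[
\varepsilon_c=\wt_e(D_c(\alpha_0))/B_e .
\]
A number $v$ is \emph{light} for $\alpha$ on side $c$ if the following two conditions hold.
\begin{itemize}
\item No valid marker in $[b(\alpha),v)$ belongs to a box in a zone below $e$.
\item The sum of $\wt(z,D_c(\alpha))$, over the boxes $z$ in zone $e$ that have a valid marker in $[b(\alpha),v)$, is at most $\varepsilon_c$.
\end{itemize}
If $v$ is light, then so is every smaller number. We say that $v$ \emph{overloads} $\alpha$ if it is not light on any side $c\ne c(\alpha)$.

A computation from $A_c$ with use $v$ is \emph{believable} for $\alpha$ if every void marker $m<v$ with $m\notin A_c$ is guarded on side $c$ by a node that is stronger than $\alpha$ or properly extends $\alpha$.

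\medskip

Stage $s$ has three steps.

\emph{Step 1.} Update the markers. If a marker $m$ becomes void, cancel every node whose base exceeds $m$, and remove every witness that exceeds $m$.

\emph{Step 2.} Visit $s$ nodes in turn, beginning with the empty node. Suppose that $\alpha$ is visited, and let $e=e(\alpha)$. If $\alpha$ is not running, start it as follows. Its base is the maximum of $0$, the restraints of the running nodes stronger than $\alpha$, the base of its parent, and the witness of its parent if $\alpha$ ends in $\oo$. Let $c(\alpha)=0$, let $u(\alpha)=b(\alpha)$, and let $\sigma(\alpha)$ be empty.

Then follow the first case that applies.
\begin{enumerate}
\item[(a)] There is a side $c\ne c(\alpha)$ on which $\Phi_{e,c}^{A_c}[s]$ computes a string $\tau\supset\sigma(\alpha)$ of length $|\sigma(\alpha)|+1$, by a believable computation whose use $v$ is light on side $c$. Then $\alpha$ \emph{acts}. For the least such $c$, it sets $c(\alpha)=c$, $u(\alpha)=\max\{b(\alpha),v\}$, and $\sigma(\alpha)=\tau$. It removes its witness, if any. The outcome is $\infty$.
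\item[(b)] The node $\alpha$ has a witness. The outcome is $\oo$.
\item[(c)] Otherwise, the outcome is $\ow$. If some $p\le s$ overloads $\alpha$, the least such $p$ becomes the witness of $\alpha$.
\end{enumerate}
If the outcome is $a$, cancel all nodes to the right of $\alpha a$, and go on to $\alpha a$. We regard a visit, including these cancellations, as a single move.

\emph{Step 3.} For each $c$, enumerate into $A_c$ all void markers that are not guarded on side $c$.

\subsection{Verification}

All bases, restraints, and witnesses defined at stage $s$ are at most $s$, so no marker is later appointed below them. Bases do not decrease along a branch. Hence the initial segments of a running node are running. If $\alpha\oo$ is running, then $\alpha$ has a witness and $p(\alpha)\le b(\alpha\oo)$.

\begin{claim}\label{clm:static}
While $\alpha$ is running, no stronger node is started, acts, or is cancelled, and stronger nodes guard only markers below $b(\alpha)$. The sets $D_c(\alpha)$ and the allowances of $\alpha$ are constant. A witness of $\alpha$ overloads $\alpha$ until it is removed. The computation on which $\alpha$ last acted is preserved.
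\end{claim}

\begin{proof}
If a stronger node is started or acts, then the stage passes to the left of $\alpha$, and $\alpha$ is cancelled. So the restraints of the stronger nodes remain at most $b(\alpha)$. If a stronger node is cancelled in Step 1, then so is $\alpha$, whose base is at least as large. If it is cancelled in Step 2, then again the stage passes to the left of $\alpha$.

No marker below $b(\alpha)$ becomes void while $\alpha$ runs, and guarded markers are not enumerated. So $D_c(\alpha)$ is constant. Applying this to the first node of the chain, we see that the allowances are constant. As long as $\alpha$ keeps a witness, neither $c(\alpha)$ nor the set of valid markers below the witness changes.

Finally, suppose that $\alpha$ acts on side $c$, and let $m\notin A_c$ be a marker below the use. If $m\ge b(\alpha)$, then $\alpha$ guards it. If $m<b(\alpha)$ and $m$ is valid, then it stays valid. If $m<b(\alpha)$ and $m$ is void, then by believability it is guarded by a stronger node, since extensions of $\alpha$ guard nothing below $b(\alpha)$.
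\end{proof}

\begin{claim}\label{clm:guard}
\begin{enumerate}
\item If $\alpha$ acts and thereby begins to guard a void marker on side $c$, then just before this action the marker was guarded on side $c$ by a node extending $\alpha\infty$ or $\alpha\ow$.
\item Every marker guarded by $\alpha$ belongs to a zone $i\ge e(\alpha)$. Those in zone $e(\alpha)$ were valid when $\alpha$ last acted.
\end{enumerate}
\end{claim}

\begin{proof}
For (1), let $m$ be the marker and $v$ the use, so that $b(\alpha)\le m<v$. By believability and Claim~\ref{clm:static}, $m$ was guarded by a proper extension $\gamma$ of $\alpha$. If $\gamma\supseteq\alpha\oo$, then $p(\alpha)\le b(\gamma)\le m<v$. As $p(\alpha)$ overloads $\alpha$, the number $v$ would not be light.

Part (2) follows by induction on the course of the construction. When $\alpha$ acts, the valid markers that it begins to guard lie in zones $i\ge e(\alpha)$, by lightness. By (1), the void ones were guarded by nodes $\gamma$ with $e(\gamma)>e(\alpha)$.
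\end{proof}

We now count calls, first within a single chain.

\begin{claim}\label{clm:local}
Let $\alpha$ be a first node, and let $e=e(\alpha)$. At any moment, at most $LB_e$ nodes of its chain are running, and for each side $c$,
\[
\wt_e\bigl(D_c(\alpha)\cup J_c(\alpha)\bigr)\le L\mu\,\wt_e(D_c(\alpha)).
\]
\end{claim}

\begin{proof}
We may assume that $\alpha$ is running. Let $\alpha=\alpha_0,\dots,\alpha_n$ be the running nodes of its chain, and let $\alpha_{n+1}=\alpha_n\oo$. They share the allowances $\varepsilon_c$. Write $B=B_e$.

By \eqref{eq:D} and Claim~\ref{clm:guard}, the only markers of zone $e$ in $D_c(\alpha_{l+1})\setminus D_c(\alpha_l)$ are those in $E_c(\alpha_l)$. There are none unless $c=c(\alpha_l)$. In that case they were all valid when $\alpha_l$ last acted. So they belong to distinct boxes, whose total weight with respect to $D_c(\alpha_l)$ is at most $\varepsilon_c$. Thus, as we pass from $D_c(\alpha_l)$ to $D_c(\alpha_{l+1})$, the weights in zone $e$ increase by at most $(\mu-1)\varepsilon_c$ in total on side $c(\alpha_l)$, and do not change on the other sides.

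For $l\le n$, let $F_l$ be the set of boxes in zone $e$ that have no valid marker below $b(\alpha_l)$, and let
\[
\Psi_l=\sum_{c<k}\frac1{\varepsilon_c}\sum_{z\in F_l}\wt(z,D_c(\alpha_l)).
\]
Then $\Psi_0\le kB$. Since $F_{l+1}\subseteq F_l$, we have $\Psi_{l+1}\le\Psi_l+\mu-1$.

The intervals $[b(\alpha_l),p(\alpha_l))$, for $l<n$, are disjoint. So at most $B$ of them contain a valid marker from a zone below $e$. Consider any other $l<n$. The boxes of zone $e$ that have a valid marker in the $l$th interval lie in $F_l\setminus F_{l+1}$. As $p(\alpha_l)$ overloads $\alpha_l$, their total weight exceeds $\varepsilon_c$ on each of the $k-1$ sides $c\ne c(\alpha_l)$. For such $l$ we therefore have $\Psi_{l+1}\le\Psi_l+(\mu-1)-(k-1)$. Altogether,
\[
0\le\Psi_n\le kB+(\mu-1)n-(k-1)(n-B)=(2k-1)B-(k-\mu)n .
\]
Hence $n+1\le LB$.

Finally, $D_c(\alpha)\cup J_c(\alpha)=D_c(\alpha_{n+1})$. The weight of this set in zone $e$ is at most
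\[
\wt_e(D_c(\alpha))+LB(\mu-1)\varepsilon_c\le L\mu\,\wt_e(D_c(\alpha)).\qedhere
\]
\end{proof}

\begin{claim}\label{clm:global}
Let $\alpha$ be a first node, and let $e=e(\alpha)\le i$. At any moment, for each side $c$,
\[
\wt_i\bigl(D_c(\alpha)\cup J_c(\alpha)\bigr)\le G(e,i)\,\wt_i(D_c(\alpha)).
\]
\end{claim}

\begin{proof}
Fix $i$ and $c$, and omit the subscript $c$. We use downward induction on $e$. The case $e=i$ is Claim~\ref{clm:local}. Let $e<i$ and $G=G(e+1,i)$. Let $\beta$ be a running node in the chain of $\alpha$. The inductive hypothesis applies, at all moments, to the first nodes $\beta\infty$ and $\beta\ow$. We show that
\begin{equation}\label{eq:step}
\wt_i(D(\beta\ow))\le\mu G^2\,\wt_i(D(\beta)).
\end{equation}
If $E(\beta)=\emptyset$, this follows from \eqref{eq:D} and the inductive hypothesis for $\beta\infty$.

Otherwise, let $t$ be the stage at which $\beta$ last acted. That action moved $\beta$ to side $c$ from another side, so just before it we had $E(\beta)=\emptyset$. Let $Z$ be the value of
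\[
D(\beta)\cup J(\beta\infty)\cup J(\beta\ow)
\]
at that moment. By \eqref{eq:D} and two applications of the inductive hypothesis, $\wt_i(Z)\le G^2\wt_i(D(\beta))$. Here we use that $D(\beta)$ is constant.

Consider a marker $m$ that now belongs to $E(\beta)\cup J(\beta\infty)$. No extension of $\beta\infty$ has been visited since stage $t$, so $m$ was appointed before stage $t$. We claim that if $m$ was already void when $\beta$ acted, then $m\in Z$.

For $m\in E(\beta)$ this is Claim~\ref{clm:guard}(1). So suppose that $m$ is guarded by some $\gamma\supseteq\beta\infty$. If $\gamma$ last acted before stage $t$, then it was guarding $m$ when $Z$ was defined. If $\gamma$ last acted at stage $t$, then just before that action a proper extension of $\gamma$ was guarding $m$. This extension had not yet been visited at stage $t$, so it was also guarding $m$ when $Z$ was defined. In both cases $m\in Z$.

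Thus every marker in $D(\beta\ow)\setminus Z$ was valid when $\beta$ acted. There is at most one such marker for each box, so $\wt_i(D(\beta\ow))\le\mu\wt_i(Z)$. This proves \eqref{eq:step}.

One more application of the inductive hypothesis to $\beta\ow$ gives
\[
\wt_i(D(\beta\oo))\le\mu G^3\wt_i(D(\beta)).
\]
The chain has at most $LB_e$ running nodes. If $\beta$ is the last of them, then $D(\beta\oo)=D(\alpha)\cup J(\alpha)$. The claim follows from the definition of $G(e,i)$.
\end{proof}

\begin{claim}
Each $A_c$ is $h$-hard.
\end{claim}

\begin{proof}
At the end of a stage, every void marker outside $A_c$ belongs to $J_c(\langle\rangle)$, and $D_c(\langle\rangle)$ is empty. By Claim~\ref{clm:global} and \eqref{eq:zones}, $\wt_i(J_c(\langle\rangle))<1$ for every $i$. So each box $z$ has fewer than $h(z)$ void markers outside $A_c$. It has at most one valid marker. Hence at most $h(z)$ markers for $z$ stay outside $A_c$ forever.

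Fix $i$. For almost all $n$, the pair $(i,n)$ is a box that lies in some zone. For such $n$, let $T(n)$ be the set of values of the markers for $(i,n)$ that are not in $A_c$. These sets are uniformly $A_c$-c.e., have size at most $h(n)$, and contain $\psi_i(n)$ whenever it is defined. The remaining finitely many $T(n)$ can be supplied directly.
\end{proof}

It remains to meet the requirements. The \emph{true path} is the leftmost branch all of whose nodes are visited infinitely often. A node $\alpha$ on the true path is a \emph{golden run} for $N_e$ if $e(\alpha)=e$, it is cancelled only finitely often, and $\alpha\oo$ is not on the true path.

\begin{claim}
Every $N_e$ has a golden run.
\end{claim}

\begin{proof}
We show by induction that each node $\alpha$ on the true path is cancelled only finitely often. Only finitely many stages pass to its left. So only finitely many stronger nodes are ever started, and their restraints are bounded. The base of its parent is eventually constant. If $\alpha$ ends in $\oo$, then the witness of its parent is also eventually constant, since witnesses are chosen only with outcome $\ow$. Hence the bases assigned to $\alpha$ are bounded. Only finitely many markers lie below this bound, so $\alpha$ is cancelled only finitely often in Step 1 as well.

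By Claim~\ref{clm:local}, the true path cannot follow a chain forever. So for each $e$ it has a last node that works for $N_e$.
\end{proof}

\begin{claim}\label{clm:permanent}
If a void marker $m$ never enters $A_c$, then from some stage on it is guarded on side $c$ by a single node, which never again acts or is cancelled.
\end{claim}

\begin{proof}
By Claim~\ref{clm:guard}(1), once $m$ is void, a node can begin to guard it on side $c$ only when a proper extension of that node does so. Hence only finitely many nodes ever guard it on this side. Some node guards it at the end of each late stage. Let $\gamma$ be maximal among the nodes that guard it at infinitely many stages.

Eventually no proper extension of $\gamma$ guards $m$ on side $c$. After that, if $\gamma$ stopped guarding $m$, it could not begin again. So it does not stop. In particular it is not cancelled, and it does not act, since acting changes its side.
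\end{proof}

\begin{claim}
Every $N_e$ is met.
\end{claim}

\begin{proof}
Suppose that $\Phi_{e,c}^{A_c}=X$ for all $c<k$. Let $\alpha$ be a golden run for $N_e$, and consider the stages after it is last started.

Suppose first that $\alpha$ acts infinitely often. The strings $\sigma(\alpha)$ then increase to a computable sequence. For each $x$, the correct computation of $X(x)$ is eventually in place on all sides. Every later action agrees with one of these computations, so the sequence is $X$.

Now suppose, for a contradiction, that $\alpha$ acts only finitely often. Then $\alpha\ow$ is on the true path. Consider the final values of $c(\alpha)$ and $\sigma(\alpha)$. By Claim~\ref{clm:static}, $\sigma(\alpha)\subset X$.

For each $v$, the set of valid markers below $v$ settles, and hence so does the lightness of $v$ on each side. No $v$ overloads $\alpha$ in the limit. Otherwise, at a late stage with outcome $\ow$, the node $\alpha$ would choose a witness $p\le v$ that is never removed, and would not have outcome $\ow$ again. Since there are finitely many sides, there is a side $c\ne c(\alpha)$ on which every $v$ is light in the limit.

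Consider the correct computation of $X\uhr(|\sigma(\alpha)|+1)$ from $A_c$. At late stages, each void marker below its use that is outside $A_c$ is guarded on side $c$ by a node $\gamma$ as in Claim~\ref{clm:permanent}. This node is not to the right of $\alpha$, since it is not cancelled again. It is not $\alpha$, since $c\neq c(\alpha)$. We do not have $\gamma\infty\subseteq\alpha$, since $\gamma$ does not act again. So $\gamma$ is stronger than $\alpha$ or properly extends $\alpha$.

The computation is therefore believable, and its use is light, at all late visits to $\alpha$. So $\alpha$ acts again, which is a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:tuples}(2).

\begin{remark}
Both constructions need a strict inequality between $\mu$ and $k$. They leave open whether there are $k$ many $h$-hard c.e.\ sets with infimum $\mathbf 0$ when $h(n)/\log_kn$ tends to $1$, or oscillates around $1$.
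\end{remark}

\end{document}
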